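\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}
\usepackage[expansion=false]{microtype}
\usepackage{xurl}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Pow}{\mathcal P}
\newcommand{\ltL}{<_{\mathrm L}}
\newcommand{\ltK}{<_{\mathrm k}}
\newcommand{\leK}{\leq_{\mathrm k}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\UA}{\mathsf{UA}}
\newcommand{\UD}{\mathsf{UD}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\UF}{\mathrm{UF}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\val}{val}
\newcommand{\ulim}[1]{\operatorname{lim}_{#1}}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{arXiv:#1}}

\title[The Ultrapower Axiom and determinacy]
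  {The Ultrapower Axiom and Lipschitz determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In $\ZFC$, the Ultrapower Axiom is equivalent to the conjunction of the
Weak Ultrapower Axiom and the linearity of the Lipschitz order on
countably complete ultrafilters. The proof shows that the Lipschitz
order remains well-founded when its steps alternate with comparisons of
ultrapowers that need not commute. As a consequence, Lipschitz linearity
alone implies the uniqueness of ultrapower embeddings. The Ultrapower
Axiom is also equivalent, with no further hypothesis, to the determinacy
of the Lipschitz games between ultrafilters over arbitrary alphabets.
These results address Goldberg's question of whether the Ultrapower
Axiom is a long determinacy principle.
\end{abstract}

\maketitle

\section{Introduction}

Set theory has two standard methods for proving that a hierarchy is
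linear. For sets of reals the method is determinacy: a winning strategy
in the Lipschitz game between two sets reduces one of them to the other
or to its complement \cite{Wadge}. For canonical inner models the
method is comparison, in which two models are iterated until they agree.

Goldberg's Ultrapower Axiom ($\UA$) is an abstract form of comparison.
It states that any two ultrapowers of the universe by countably complete
ultrafilters have a common internal ultrapower, and that this can be
arranged so that the two resulting embeddings of the universe coincide.
The axiom is equivalent to the linearity of the Ketonen order
\cite[Theorem~3.5.1]{GoldbergBook}. Among its consequences is that the
least strongly compact cardinal is supercompact \cite{GoldbergBook}.

Determinacy applies to the same objects. An ultrafilter on an ordinal
$\delta$ is a set of binary sequences, so two such ultrafilters define a
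Lipschitz game of length $\delta$. Ultrafilter Determinacy ($\UD$)
states that these games are determined for countably complete
ultrafilters, or equivalently that their Lipschitz order is linear
\cite[Definition~6.6]{GoldbergSeed}. It follows from $\UA$
\cite[\S5]{Goldberg}. Fernandes and Duzi proved that the Lipschitz order
is always well-founded, even on countably complete filters
\cite[Theorem~2.1]{FD}. The difficulty in returning from $\UD$ to $\UA$
is that a winning strategy need not be induced by ultrafilters, and so
need not yield an embedding. Kaplan showed that a Lipschitz comparison
can hold between Ketonen incomparable ultrafilters \cite{Kaplan}.

The Weak Ultrapower Axiom (Weak $\UA$) asks only for a common internal
ultrapower and says nothing about the embeddings. It implies $\UA$
whenever there is at most one ultrapower embedding of the universe into
each inner model. By results of Woodin, this uniqueness holds if
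$V=\mathrm{HOD}$ but can fail in general
\cite[Theorems~3.1 and~3.3]{GoldbergUnique}. Benhamou and Goldberg
proved that Weak $\UA$ does not imply $\UA$ \cite{BG}, and Kaplan's
separation of the two orders is consistent with Weak $\UA$
\cite{Kaplan}.

In \cite[\S6]{GoldbergSeed}, Goldberg asks whether $\UA$ is a long
determinacy principle, and in particular poses the following question.
\begin{quote}
Does Ultrafilter Determinacy imply the Ultrapower Axiom?
\end{quote}

Theorem~\ref{thm:equivalence} shows that $\UA$ is equivalent to $\UD$
together with Weak $\UA$. Determinacy is thus exactly what must be added
to the comparison of models in order to compare the embeddings. The same
theorem allows Weak $\UA$ to be replaced by a weaker comparison
principle. Theorem~\ref{thm:games} shows that $\UA$ is equivalent to a
determinacy principle outright, namely the extension of $\UD$ from two
letters to arbitrary alphabets. We do not prove that $\UD$ alone implies
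$\UA$.

Section~\ref{sec:order} contains the main tool, Theorem~\ref{thm:main}.
For ultrafilters, it combines the theorem of Fernandes and Duzi with the
well-foundedness of Goldberg's order on pointed ultrapowers in a single
statement. Section~\ref{sec:determinacy} deduces that $\UD$ implies the
uniqueness of ultrapower embeddings, previously known under $\UA$
\cite[Lemma~5.3]{GoldbergUnique}, and proves the first equivalence.
Section~\ref{sec:alphabets} proves the second.

\section{The strict order and comparisons of ultrapowers}\label{sec:order}

We work in $\ZFC$, and all ultrafilters are countably complete unless
they are called $M$-ultrafilters. For an ultrafilter $U$, write
$j_U:V\to M_U$ for its ultrapower embedding, $[h]_U$ for the element of
$M_U$ represented by $h$, and $\id_U$ for the element represented by the
identity. An \emph{ultrapower} is an inner model of the form $M_U$.

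An \emph{ultrapower embedding} of an inner model $M$ is the map
$k:M\to M'$ into the transitive collapse of a well-founded ultrapower of
$M$ by an $M$-ultrafilter, formed with the functions in $M$. It is
\emph{internal} if the $M$-ultrafilter belongs to $M$. The identity is
an internal ultrapower embedding, and both kinds of embeddings are
closed under composition.

It is convenient to let several points occupy the same stage of a
reduction. A \emph{ranked ultrafilter} is an ultrafilter $A$ on a set
$I_A$ together with a function $r_A:I_A\to\Ord$. Put
\[
 \alpha_A=[r_A]_A,
 \qquad
 I_A^{<\gamma}=\{x\in I_A:r_A(x)<\gamma\}.
\]
For ranked ultrafilters $A,B$, write $A\ltL B$ if there is a map
$f:\Pow(I_A)\to\Pow(I_B)$ such that, for all $X\subseteq I_A$ and
$y\in I_B$,
\begin{equation}\label{eq:reduction}
 \begin{aligned}
  f(X)\in B&\quad\Longleftrightarrow\quad X\in A,\\
  y\in f(X)&\quad\Longleftrightarrow\quad
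  y\in f\bigl(X\cap I_A^{<r_B(y)}\bigr).
 \end{aligned}
\end{equation}
An ultrafilter on an ordinal is ranked by the identity unless another
function is specified. For two ultrafilters on the same ordinal, $\ltL$
is then the usual strict Lipschitz order \cite[Definition~2.3]{Kaplan}.

A \emph{pointed ultrapower} is a pair $(M,\alpha)$ consisting of an
ultrapower and an ordinal. Write $(M,\alpha)\preceq(N,\beta)$ if there
are an ultrapower embedding $k:M\to M'$ and an internal ultrapower
embedding $i:N\to P$ such that
\[
 M'\subseteq P
 \qquad\text{and}\qquad
 k(\alpha)\leq i(\beta).
\]
With $M'=P$, this is the comparison underlying the Ketonen order on
pointed ultrapowers \cite[Chapter~3]{GoldbergBook}. It involves only
the models and the points, and no diagram is required to commute. For
ranked ultrafilters, $B\preceq A$ means
$(M_B,\alpha_B)\preceq(M_A,\alpha_A)$.

\begin{theorem}[$\ZFC$]\label{thm:main}
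There are no ranked ultrafilters $A_n,B_n$, for $n<\omega$, such that
\[
 A_{n+1}\ltL B_n
 \qquad\text{and}\qquad
 B_n\preceq A_n
 \qquad(n<\omega).
\]
\end{theorem}

Two preparations are needed. The first absorbs an internal ultrapower
into a ranked ultrafilter.

\begin{proposition}\label{prop:sum}
Let $A$ be a ranked ultrafilter, $i:M_A\to P$ an internal ultrapower
embedding, and $\xi\leq i(\alpha_A)$. There is a ranked ultrafilter $A'$
with $j_{A'}=i\circ j_A$ and $\alpha_{A'}=\xi$ that has the following
properties.
\begin{enumerate}
\item For every ranked ultrafilter $B$, if $A\ltL B$, then $A'\ltL B$.
\item If $\xi<i(\alpha_A)$, then $A'\ltL A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $D\in M_A$ induce $i$. By enlarging its underlying set, we may write
$D=[x\mapsto D_x]_A$, where all the $D_x$ are ultrafilters on one set
$Z$. For $X\subseteq I_A\times Z$ put
\[
 e(X)=\bigl\{x\in I_A:\{z\in Z:(x,z)\in X\}\in D_x\bigr\},
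\]
and let $A'=\{X:e(X)\in A\}$. This is the usual sum of ultrafilters. It
satisfies $j_{A'}=i\circ j_A$, and the function $(x,z)\mapsto r_A(x)$
represents $i(\alpha_A)$. We can therefore choose a function $r_{A'}$
representing $\xi$ such that $r_{A'}(x,z)\leq r_A(x)$ for all $(x,z)$.

For every $\gamma$, the set $e(X)\cap I_A^{<\gamma}$ depends only on
$X\cap I_{A'}^{<\gamma}$. Hence, if $f$ witnesses $A\ltL B$, then
$f\circ e$ witnesses $A'\ltL B$.

If $\xi<i(\alpha_A)$, then $Y=\{(x,z):r_{A'}(x,z)<r_A(x)\}$ belongs to
$A'$. Whether $x\in e(X\cap Y)$ depends only on the elements of $X$ of
rank less than $r_A(x)$. Thus $X\mapsto e(X\cap Y)$ witnesses
$A'\ltL A$.
\end{proof}

The second preparation represents a transfinite computation by a set, so
that it can be moved from one model to another. By recursion on
$\gamma$, a \emph{circuit of height $\gamma$} is a triple
\[
 C=\bigl(\gamma,g,\langle C_b:b\in J\rangle\bigr),
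\]
where $J$ is a set, $g$ is a function with values in $\omega$, and each
$C_b$ is a circuit of height less than $\gamma$. We call $g$ the
\emph{gate} and the $C_b$ the \emph{inputs}. The \emph{value} of $C$ is
\[
 \val(C)=g\bigl(\langle\val(C_b):b\in J\rangle\bigr)
\]
if this sequence lies in the domain of $g$, and is $0$ otherwise.

Write $C\equiv_0C'$ if $C$ and $C'$ have the same height. Write
$C\equiv_{m+1}C'$ if they have the same height, gate, and index set $J$,
and $C_b\equiv_mC'_b$ for all $b\in J$. Each $\equiv_m$ is an
equivalence relation, and $\equiv_{m+1}$ refines $\equiv_m$. By
induction on rank, circuits, their values, and the relations $\equiv_m$
are absolute between $V$ and its inner models.

\begin{proposition}\label{prop:complete}
Circuits have the following properties.
\begin{enumerate}
\item If $C\equiv_mC'$ for every $m$, then $C=C'$.
\item If $C^{m+1}\equiv_mC^m$ for every $m$, then there is a circuit $C$
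such that $C\equiv_mC^m$ for every $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both parts are proved by induction on the height. In the first, $C$ and
$C'$ have the same height, gate, and index set, and their inputs are
equal by the induction hypothesis.

In the second, all the $C^m$ have the same height $\gamma$, and for
$m\geq1$ they have the same gate $g$ and index set $J$. For $b\in J$ we
have $C^{m+2}_b\equiv_mC^{m+1}_b$ for all $m$. The induction hypothesis
gives a circuit $C_b$ with $C_b\equiv_mC^{m+1}_b$ for all $m$. Then
$C=(\gamma,g,\langle C_b:b\in J\rangle)$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose there are such sequences. For each $n$, choose embeddings
$k_n:M_{B_n}\to M'_n$ and $i_n:M_{A_n}\to P_n$ witnessing
$B_n\preceq A_n$. Apply Proposition~\ref{prop:sum} to $A_n$ and $i_n$
with $\xi=i_n(\alpha_{A_n})$, and replace $A_n$ by the resulting ranked
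ultrafilter. The comparisons $A_{n+1}\ltL B_n$ are preserved, and now
\begin{equation}\label{eq:inclusion}
 M'_n\subseteq M_{A_n},
 \qquad
 k_n(\alpha_{B_n})\leq\alpha_{A_n}.
\end{equation}
Let $f_n$ witness $A_{n+1}\ltL B_n$.

An \emph{$n$-family} is a function $F$ that assigns to each
$x\in I_{A_n}$ a circuit of height $r_{A_n}(x)$. For $n$-families,
$F\equiv_mF'$ means that $F(x)\equiv_mF'(x)$ for \emph{every} $x$. By
countable completeness, $\val\circ F$ is constant on a set in $A_n$.
Call this constant $v_n(F)$. By \L o\'s's theorem and absoluteness,
\begin{equation}\label{eq:value}
 v_n(F)=\val\bigl([F]_{A_n}\bigr).
\end{equation}

We first turn the reduction $f_n$ into gates. For $y\in I_{B_n}$, let
$J_y$ be the set of $x\in I_{A_{n+1}}$ of rank less than $r_{B_n}(y)$.
For $u:J_y\to\omega$, put $g_y(u)=\ell+1$ if $\ell$ is least such that
$y\in f_n(u^{-1}\{\ell\})$, and put $g_y(u)=0$ if there is no such
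$\ell$. Given an $(n+1)$-family $F$, form the circuit
\[
 C_y(F)=\bigl(r_{B_n}(y),g_y,F\res J_y\bigr).
\]
Let $X_\ell=\{x:\val(F(x))=\ell\}$. By \eqref{eq:reduction}, we have
$y\in f_n(X_\ell\cap J_y)$ exactly when $y\in f_n(X_\ell)$, and
$f_n(X_\ell)\in B_n$ exactly when $\ell=v_{n+1}(F)$. It follows that
\[
 \val(C_y(F))=v_{n+1}(F)+1
 \qquad\text{for $B_n$-almost every $y$}.
\]

Now consider $k_n([y\mapsto C_y(F)]_{B_n})$. By \eqref{eq:inclusion},
this circuit belongs to $M_{A_n}$ and has height at most
$\alpha_{A_n}$. Let $\Phi_n(F)\in M_{A_n}$ be the circuit of height
$\alpha_{A_n}$ with the same gate and inputs. Elementarity and
absoluteness give
\begin{equation}\label{eq:successor}
 \val(\Phi_n(F))=v_{n+1}(F)+1.
\end{equation}
If $F\equiv_mF'$, then $C_y(F)\equiv_{m+1}C_y(F')$ for all $y$. So the
same reasoning gives
\begin{equation}\label{eq:contraction}
 F\equiv_mF'\quad\Longrightarrow\quad
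 \Phi_n(F)\equiv_{m+1}\Phi_n(F').
\end{equation}

We next construct $n$-families $F_n^m$, by recursion on $m$ and
simultaneously for all $n$, such that
\begin{equation}\label{eq:approximation}
 [F_n^{m+1}]_{A_n}=\Phi_n(F_{n+1}^m),
 \qquad
 F_n^{m+1}\equiv_mF_n^m.
\end{equation}
Start with $F_n^0(x)=(r_{A_n}(x),\varnothing,\varnothing)$. Suppose that
the families have been defined through stage $m$. Then
\[
 [F_n^m]_{A_n}\equiv_m\Phi_n(F_{n+1}^m).
\]
For $m=0$ this holds because both circuits have height $\alpha_{A_n}$.
For $m>0$ the left side is $\Phi_n(F_{n+1}^{m-1})$, and
\eqref{eq:contraction} applies since
$F_{n+1}^{m-1}\equiv_{m-1}F_{n+1}^m$. Choose a function $G$ representing
$\Phi_n(F_{n+1}^m)$ in $M_{A_n}$. For $A_n$-almost every $x$, the set
$G(x)$ is a circuit with $G(x)\equiv_mF_n^m(x)$. Put
$F_n^{m+1}(x)=G(x)$ for these $x$, and $F_n^{m+1}(x)=F_n^m(x)$ for the
others. This gives \eqref{eq:approximation}.

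Applying Proposition~\ref{prop:complete}(2) at each $x$, we obtain
$n$-families $F_n$ with $F_n\equiv_mF_n^m$ for all $m$. By
\eqref{eq:contraction} and \eqref{eq:approximation},
\[
 [F_n]_{A_n}\equiv_{m+1}[F_n^{m+1}]_{A_n}
 =\Phi_n(F_{n+1}^m)\equiv_{m+1}\Phi_n(F_{n+1})
\]
for every $m$. Hence $[F_n]_{A_n}=\Phi_n(F_{n+1})$ by
Proposition~\ref{prop:complete}(1). Now \eqref{eq:value} and
\eqref{eq:successor} give
\[
 v_n(F_n)=v_{n+1}(F_{n+1})+1\qquad(n<\omega).
\]
This is an infinite descending sequence of natural numbers, a
contradiction.
\end{proof}

\begin{remark}
When $B_n=A_n$ for all $n$, circuits are unnecessary: the functions
$\val\circ F_n$ can be defined by a simultaneous recursion on the rank,
in the manner of \cite[proof of Theorem~2.1]{FD}. In general, the
reduction $f_n$ reads its input through $j_{B_n}$, while the result is
needed in $M_{A_n}$, and $j_{A_n}$ may be unrelated to $j_{B_n}$. A
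circuit carries the whole computation as an element of the model. The
construction of the $F_n$ is the usual iteration of a contraction.
\end{remark}

\begin{corollary}\label{cor:no-return}
The relation $\ltL$ is well-founded on ranked ultrafilters. If
$A\ltL B$, then $B\not\preceq A$.
\end{corollary}

\begin{proof}
For the first assertion, take $B_n=A_n$ in Theorem~\ref{thm:main}. For
the second, take $A_n=A$ and $B_n=B$ for all $n$.
\end{proof}

Woodin proved that definable embeddings of $V$ into the same inner model
agree on the ordinals \cite[Theorem~3.4]{GoldbergUnique}. For ultrapower
embeddings, we obtain a version for inclusions.

\begin{corollary}\label{cor:domination}
If $M_W\subseteq M_U$, then $j_U(\gamma)\leq j_W(\gamma)$ for every
ordinal $\gamma$.
\end{corollary}

\begin{proof}
Suppose $j_W(\gamma)<j_U(\gamma)$. Let $A$ be $U$, ranked by a function
into $\gamma$ that represents $j_W(\gamma)$. Let $B$ be $W$, ranked by
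the constant function $\gamma$. Since $I_A^{<\gamma}=I_A$, the map that
sends the sets in $A$ to $I_B$ and all other sets to $\varnothing$
witnesses $A\ltL B$. But $M_B\subseteq M_A$ and $\alpha_B=\alpha_A$, so
$B\preceq A$. This contradicts Corollary~\ref{cor:no-return}.
\end{proof}

\section{Ultrafilter Determinacy}\label{sec:determinacy}

The principle $\UD$ states that for distinct ultrafilters $U,W$ on the
same ordinal, either $U\ltL W$ or $W\ltL U$. The axiom $\UA$ states that
for any ultrafilters $U,W$ there are internal ultrapower embeddings
$i_0:M_U\to N$ and $i_1:M_W\to N$ such that
$i_0\circ j_U=i_1\circ j_W$. Weak $\UA$ is the same statement without
this equation.

For ultrafilters $U,W$ on $\delta$, write $U\leK W$ if there are
ultrafilters $U_\alpha$ on $\delta$ such that $\alpha+1\in U_\alpha$ for
$W$-almost every $\alpha$ and
\[
 U=\bigl\{X\subseteq\delta:\{\alpha<\delta:X\in U_\alpha\}\in W\bigr\}.
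\]
Write $U\ltK W$ if the $U_\alpha$ can be chosen with
$\alpha\in U_\alpha$ for $W$-almost every $\alpha$. Then $U\leK W$ if
and only if $U=W$ or $U\ltK W$. We use two results of Goldberg. First,
$\UA$ holds if and only if any two ultrafilters on the same ordinal are
$\leK$-comparable \cite[Theorem~3.5.1]{GoldbergBook}. Second, $U\ltK W$
implies $U\ltL W$, so $\UA$ implies $\UD$ \cite[\S5]{Goldberg}.

\begin{proposition}[$\UD$]\label{prop:distribution}
Let $A,B$ be ranked ultrafilters with $A\preceq B$ and $B\preceq A$.
Then, for every set of ordinals $S$,
\[
 \alpha_A\in j_A(S)\quad\Longleftrightarrow\quad\alpha_B\in j_B(S).
\]
\end{proposition}

\begin{proof}
Suppose otherwise. By symmetry, we may assume that
\[
 I=r_A^{-1}[S]\in A,
 \qquad
 J=I_B\setminus r_B^{-1}[S]\in B.
\]
We may also assume that $I_A$ and $I_B$ are disjoint. Well-order
$I\cup J$ so that points of smaller rank come first, and identify it
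with an ordinal $\delta$. Put
\[
 U=\{X\subseteq\delta:X\cap I\in A\},
 \qquad
 W=\{X\subseteq\delta:X\cap J\in B\}.
\]
These ultrafilters are distinct, so $\UD$ gives $U\ltL W$ or $W\ltL U$.

Suppose $f$ witnesses $U\ltL W$, and let $f'(X)=f(X\cap I)\cap J$ for
$X\subseteq I_A$. Then $f'(X)\in B$ if and only if $X\in A$. For
$y\in J$, membership of $y$ in $f'(X)$ depends only on the elements of
$X\cap I$ that precede $y$. Each of them has rank less than $r_B(y)$,
because no point of $I$ has the same rank as a point of $J$. Thus
$A\ltL B$, and Corollary~\ref{cor:no-return} contradicts $B\preceq A$.
In the same way, $W\ltL U$ gives $B\ltL A$, which contradicts
$A\preceq B$.
\end{proof}

\begin{theorem}[$\UD$]\label{thm:unique}
If $M_U=M_W$, then $j_U=j_W$.
\end{theorem}

\begin{proof}
Fix an ordinal $\alpha$, and rank each of $U$ and $W$ by a function that
represents $\alpha$ in its ultrapower. The two pointed ultrapowers are
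then equal. Proposition~\ref{prop:distribution} gives
$\alpha\in j_U(S)\iff\alpha\in j_W(S)$ for every set of ordinals $S$.
Since $\alpha$ was arbitrary, the embeddings agree on sets of ordinals.
Every set is definable from a set of ordinals that codes its transitive
closure, so they agree everywhere.
\end{proof}

For ultrafilters on ordinals, an initial segment of the ultrapower is
enough. The next statement extends to all such ultrafilters the fact
that, when the Mitchell order is linear, a normal ultrafilter $U$ on
$\kappa$ is determined by $V_{\kappa+2}\cap M_U$.

\begin{corollary}[$\UD$]\label{cor:local}
Let $U,W$ be ultrafilters on the same ordinal with $\id_U=\id_W=\alpha$.
If $V_{\alpha+\omega}\cap M_U=V_{\alpha+\omega}\cap M_W$, then $U=W$.
\end{corollary}

\begin{proof}
Otherwise we may assume $U\ltL W$. Call a circuit
$(\gamma,g,\langle C_b:b\in J\rangle)$ \emph{narrow} if
$J\subseteq\gamma$, the domain of $g$ is contained in $\omega^J$, and
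all its inputs are narrow. This notion is absolute. By induction on
$\gamma$, there is a fixed finite $N$ such that every narrow circuit of
height $\gamma=\lambda+n$, with $\lambda$ zero or a limit and
$n<\omega$, has set-theoretic rank at most $\lambda+N(n+1)$. In
particular it belongs to $V_{\gamma+\omega}$.

Repeat the proof of Theorem~\ref{thm:main} with $A_n=U$, $B_n=W$, and
$k_n$ the identity, using only families of narrow circuits. For such a
family $F$, every $C_y(F)$ is narrow. Hence $\Phi_n(F)$ is a narrow
circuit of height $\alpha$ in $M_W$, and so belongs to $M_U$. This was
the only use of the inclusion in \eqref{eq:inclusion}. The families
$F_n^0$ are narrow, the representing functions $G$ can be chosen narrow,
and the limits in Proposition~\ref{prop:complete} preserve narrowness.
We therefore reach the same contradiction.
\end{proof}

\begin{theorem}[$\ZFC$]\label{thm:equivalence}
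The following are equivalent.
\begin{enumerate}
\item $\UA$ holds.
\item $\UD$ and Weak $\UA$ hold.
\item $\UD$ holds, and any two pointed ultrapowers are
$\preceq$-comparable.
\end{enumerate}
\end{theorem}

\begin{proof}
That (1) implies (2) was recalled above. Under (2), the compositions
$i_0\circ j_U$ and $i_1\circ j_W$ given by Weak $\UA$ are ultrapower
embeddings of $V$ into the same model. They are equal by
Theorem~\ref{thm:unique}, so (1) holds. Also, (2) implies (3), since we
can compare the images of the two points in a common internal
ultrapower.

Assume (3), and let $U,W$ be ultrafilters on $\delta$. By symmetry we
may assume $W\preceq U$. It suffices to prove $W\leK U$. We minimize
over internal ultrapowers of $M_U$, as in Goldberg's analysis of
translations of ultrafilters \cite[\S3.5]{GoldbergBook}.

Call a ranked ultrafilter $A$ \emph{suitable} if $W\preceq A$ and there
is an internal ultrapower embedding $e:M_U\to M_A$ such that
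\[
 j_A=e\circ j_U,
 \qquad
 \alpha_A\leq e(\id_U).
\]
The ultrafilter $U$ itself is suitable. By
Corollary~\ref{cor:no-return}, there is an $\ltL$-minimal suitable $A$.
Fix a witness $e$ for it.

We claim that $A\preceq W$. Compare the pointed ultrapowers
\[
 (M_A,\,2\cdot\alpha_A)
 \qquad\text{and}\qquad
 (M_W,\,2\cdot\id_W+1).
\]
Suppose first that the second is $\preceq$-below the first. Then there
are an ultrapower embedding $k:M_W\to M'$ and an internal ultrapower
embedding $i:M_A\to P$ with $M'\subseteq P$ and
$2\cdot k(\id_W)+1\leq2\cdot i(\alpha_A)$. Thus
$k(\id_W)<i(\alpha_A)$. Proposition~\ref{prop:sum}, applied with
$\xi=k(\id_W)$, gives $A'\ltL A$ with $j_{A'}=i\circ j_A$ and
$\alpha_{A'}=k(\id_W)$. The embedding $k$ and the identity of $P$
witness $W\preceq A'$. So $A'$ is suitable, with witness $i\circ e$,
contrary to the minimality of $A$.

By (3), the first pointed ultrapower is therefore $\preceq$-below the
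second. If $k,i$ witness this, then
$2\cdot k(\alpha_A)\leq2\cdot i(\id_W)+1$. Hence
$k(\alpha_A)\leq i(\id_W)$, which proves the claim.

Proposition~\ref{prop:distribution} now gives, for every
$X\subseteq\delta$,
\[
 X\in W\quad\Longleftrightarrow\quad\alpha_A\in e(j_U(X)).
\]
Put
\[
 D=\{Y\in\Pow(j_U(\delta))\cap M_U:\alpha_A\in e(Y)\}.
\]
Since $e$ is internal and $\alpha_A\leq e(\id_U)$, the set $D$ belongs
to $M_U$ and is there a countably complete ultrafilter containing
$\id_U+1$. Moreover, $X\in W$ if and only if $j_U(X)\in D$. Write
$D=[\alpha\mapsto W_\alpha]_U$. By \L o\'s's theorem, the ultrafilters
$W_\alpha$ witness $W\leK U$.
\end{proof}

In particular, the Lipschitz order is not linear in any model of
Weak $\UA$ in which $\UA$ fails, such as those of \cite{BG,Kaplan}.
Conversely, any model of $\UD$ in which $\UA$ fails must contain two
ultrapowers with no common internal ultrapower.

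\section{Games on larger alphabets}\label{sec:alphabets}

A move in the Lipschitz game is a bit, which we may regard as an
ultrafilter on a set with two elements. We now allow any nonempty set
$\Lambda$ as the alphabet. Let $\UF(\Lambda)$ be the set of countably
complete ultrafilters on $\Lambda$. For an ultrafilter $U$ on $\delta$
and a sequence $x\in\UF(\Lambda)^\delta$, put
\[
 \ulim{U}x=
 \bigl\{S\subseteq\Lambda:\{\alpha<\delta:S\in x_\alpha\}\in U\bigr\}.
\]
A set $\mathcal A\subseteq\UF(\Lambda)$ is \emph{self-dual} if there is
a map $\pi:\Lambda\to\Lambda$ such that
\[
 \pi_*D\in\mathcal A\quad\Longleftrightarrow\quad D\notin\mathcal A
 \qquad(D\in\UF(\Lambda)),
\]
where $\pi_*D=\{S:\pi^{-1}[S]\in D\}$.

For ultrafilters $U,W$ on $\delta$, the game $G_{\mathcal A}(U,W)$ has
$\delta$ rounds. In round $\alpha$, Player I plays
$x_\alpha\in\UF(\Lambda)$ and then Player II plays
$y_\alpha\in\UF(\Lambda)$. Player II wins if and only if
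\[
 \ulim{U}x\in\mathcal A
 \quad\Longleftrightarrow\quad
 \ulim{W}y\in\mathcal A.
\]

If $\Lambda=2$ and $\mathcal A$ consists of the principal ultrafilter at
$1$, this is the ordinary Lipschitz game. In that case Player I has a
winning strategy exactly when $W\ltL U$. Player II has one exactly when
$U$ reduces nonexpansively to $W$, that is, when $U=W$ or $U\ltL W$
\cite[Corollary~2.3]{FD}. So $\UD$ is the two-letter case of the
principle in the following theorem.

\begin{theorem}[$\ZFC$]\label{thm:games}
Two ultrafilters $U,W$ on the same ordinal are $\leK$-comparable if and
only if $G_{\mathcal A}(U,W)$ is determined for every alphabet $\Lambda$
and every self-dual $\mathcal A\subseteq\UF(\Lambda)$. Consequently,
$\UA$ is equivalent to the determinacy of all these games.
\end{theorem}

\begin{proof}
Suppose $U\leK W$, with witnesses $U_\alpha$. Whenever
$\alpha+1\in U_\alpha$, the ultrafilter $\ulim{U_\alpha}x$ depends only
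on $x\res(\alpha+1)$, and Player II can play it as $y_\alpha$. Then
$\ulim{W}y=\ulim{U}x$, so she wins. If $W\ltK U$, with witnesses
$W_\alpha$, then Player I plays $x_\alpha=\pi_*(\ulim{W_\alpha}y)$
whenever $\alpha\in W_\alpha$. This gives
$\ulim{U}x=\pi_*(\ulim{W}y)$, so he wins.

For the converse, let $U,W$ be $\leK$-incomparable ultrafilters on
$\delta$. If the least ordinal in $U$ were smaller than the least
ordinal in $W$, the constant sequence $U_\alpha=U$ would witness
$U\ltK W$. By symmetry, these two ordinals are equal. Later rounds have
no effect on the outcome of a game, so we may restrict both ultrafilters
and assume that this ordinal is $\delta$. Since $U\neq W$, it follows
that $\delta$ is a limit ordinal and that neither ultrafilter contains a
bounded set.

Let $\mu_0=2^{|\delta|}$ and $\mu_{\alpha+1}=2^{\mu_\alpha}$, taking
suprema at limit stages, and put $\mu=\sup_{\alpha<\delta}\mu_\alpha$.
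Then $\mu$ is a strong limit cardinal, and
\[
 \prod_{\alpha<\delta}\mu_\alpha
 \geq\prod_{\alpha<\delta}2^{\mu_\alpha}=2^\mu.
\]
The set of sequences
\[
 T=\bigcup_{\alpha<\delta}\ \prod_{\beta\leq\alpha}(\mu_\beta\times2)
\]
has cardinality at most $\mu$. Call an ultrafilter on $T$ \emph{small}
if it contains a set of cardinality at most $|\delta|$. There are at
most $\mu^{|\delta|}\cdot2^{2^{|\delta|}}\leq2^\mu$ small ultrafilters.

Take $\Lambda=T\times2$. We identify $\UF(\Lambda)$ with
$\UF(T)\times2$, so that limits are computed coordinatewise. For any
$c:\UF(T)\to2$, the set
\[
 \mathcal A_c=\{(D,e):c(D)=e\}
\]
is self-dual via $\pi(t,e)=(t,1-e)$. We will choose $c$, with value $0$
on all ultrafilters that are not small, so that neither player has a
winning strategy. The method is the classical diagonalization against
strategies \cite{GaleStewart}. Incomparability will supply the plays
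that it needs.

Fix a strategy for one of the players, called the \emph{defender}, and
call the other player the \emph{challenger}. Let $F$ and $E$ be their
respective ultrafilters, so that $\{E,F\}=\{U,W\}$. Given
$z\in\prod_{\alpha<\delta}(\mu_\alpha\times2)$, the challenger
\emph{follows $z$} by playing, in round $\alpha$, the principal
ultrafilter at $(z\res(\alpha+1),0)$. The defender's move in round
$\alpha$ is then determined by $z\res(\alpha+1)$. This defines a
function from $T$ to $\UF(T)\times2$. Its \emph{trace} is obtained by
replacing every ultrafilter that is not small by a fixed symbol. There
are at most $(2^\mu)^\mu=2^\mu$ traces.

For $w\in\prod_{\alpha<\delta}\mu_\alpha$, define
$z_w(\alpha)=(w(\alpha),b_\alpha)$ recursively. Put $b_\alpha=0$ when
$\alpha$ is zero or a limit. Let $(D_\alpha,e_\alpha)$ be the defender's
move in round $\alpha$. If $D_\alpha$ is not small, put
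$b_{\alpha+1}=0$. Otherwise let $b_{\alpha+1}$ be least such that
\begin{equation}\label{eq:avoid}
 \{t\in T:t\text{ extends }z_w\res(\alpha+2)\}\notin D_\alpha.
\end{equation}
This is possible because the two choices give disjoint sets. The
sequence $z_w$ depends only on $w$ and the trace.

Let the challenger follow $z_w$, and write
$t_\alpha=z_w\res(\alpha+1)$. The challenger's limit is $(P_w,0)$, where
\[
 P_w=\bigl\{S\subseteq T:\{\alpha<\delta:t_\alpha\in S\}\in E\bigr\}.
\]
This ultrafilter is small, since it contains
$R_w=\{t_\alpha:\alpha<\delta\}$. If $w'\neq w$, then
$t_\alpha\in R_{w'}$ for only boundedly many $\alpha$. Hence
$R_{w'}\notin P_w$, and the map $w\mapsto P_w$ is injective.

Let $(Q_w,e_w)$ be the defender's limit. The ultrafilter $Q_w$ is small
if and only if $D_\alpha$ is small for $F$-almost every $\alpha$. Thus
$w$, the trace, and the identity of the defender determine $e_w$,
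whether $Q_w$ is small, and $Q_w$ itself when it is small.

We claim that $Q_w\neq P_w$. Otherwise $R_w\in D_\alpha$ for $F$-almost
every $\alpha$. For these $\alpha$, the ultrafilter $D_\alpha$ is small,
and \eqref{eq:avoid} gives $\{t_\beta:\beta\leq\alpha\}\in D_\alpha$. So
\[
 E_\alpha=\bigl\{X\subseteq\delta:
 \{t_\beta:\beta\in X\}\in D_\alpha\bigr\}
\]
is an ultrafilter on $\delta$ containing $\alpha+1$. For every
$X\subseteq\delta$,
\[
 \{\alpha:X\in E_\alpha\}\in F
 \iff\{t_\beta:\beta\in X\}\in Q_w=P_w
 \iff X\in E.
\]
Hence $E\leK F$, contrary to incomparability.

Finally, list in $2^\mu$ stages all pairs consisting of a player and the
trace of a strategy for that player. At each stage we assign $c$ on at
most two small ultrafilters, so fewer than $2^\mu$ have been assigned
before any given stage. For the current pair, we can therefore choose
$w$ such that $c(P_w)$ is unassigned. If $Q_w$ is small and $c(Q_w)$ is
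unassigned, put $c(Q_w)=0$. Whether $(Q_w,e_w)\in\mathcal A_c$ is now
settled, with the same answer for all strategies having this trace.
Since $P_w\neq Q_w$, we are free to choose $c(P_w)$ so that the
challenger wins by following $z_w$.

After the last stage, put $c=0$ wherever it is unassigned. Every
strategy for either player loses some run of $G_{\mathcal A_c}(U,W)$, so
this game is not determined. The last assertion of the theorem follows
from the equivalence of $\UA$ with the linearity of the Ketonen order.
\end{proof}

\begin{remark}
The payoff set in the converse is obtained using the Axiom of Choice,
and no claim is made for the restriction of the principle to definable
payoff sets. If $|\Lambda|$ is less than the least measurable cardinal,
every move is principal. The added strength of larger alphabets comes
from allowing a player to move a nonprincipal ultrafilter.
\end{remark}

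\section*{Declaration of AI use}

The arguments and the text of this paper were produced by Claude, an AI
system developed by Anthropic.

\end{document}
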